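# A short proof, and a correction, of Butterley's theorem on $C^{1+\alpha}$ suspension semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Main Theorem of Butterley's *Area expanding $C^{1+\alpha}$ suspension semiflows* asserts that the Laplace transform of the correlation function extends meromorphically to $\Re z\ge-\sigma$. We show that, as stated, it is false when the return map has infinitely many branches. We give a short, self-contained proof under one additional summability condition, with no loss in $\alpha$ or $\sigma$. The condition holds whenever the branch lengths satisfy $\sum|\omega|^\alpha<\infty$, which covers all maps with finitely many branches and the Lorenz semiflows. The exponent $\alpha$ in this sum cannot be increased.

## 1. Statements

### The setting

We follow [B], always referring to the arXiv version. Let $\Omega=(0,1)$ be covered, up to a null set, by finitely or countably many disjoint open intervals $\omega$, the *branches*. On each branch, $f:\omega\to\Omega$ is $C^1$ with $|f'|>1$, and the roof function $\tau$ is positive and continuous. Put $g=1/|f'|$. Given $\alpha\in(0,1)$ and $\sigma>0$, the hypotheses of [B] are:

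- **(H1)** For each $z$ with $-\sigma\le\Re z\le0$, the function $e^{-z\tau}g$ is $\alpha$-Hölder on the branches, with a constant independent of the branch.
- **(H2)** $\lambda:=\sup_\omega\,(\sup_\omega g)^\alpha e^{\sigma\sup_\omega\tau}<1$.
- **(H3)** $\sum_\omega(\sup_\omega g)\,e^{\sigma\sup_\omega\tau}<\infty$.

Condition (H1) is printed in [B] with $e^{z\tau}$, but $e^{-z\tau}$ is what is used there. Our counterexample satisfies both versions.

Since $|\omega|\le\sup_\omega g$, (H3) gives $e^{\sigma\tau}\in L^1$. As in [B], we assume that the absolutely continuous $f$-invariant probability $\nu=h_0\,dx$ is unique. The semiflow $\Phi^t$ on $\{(x,s):0\le s<\tau(x)\}$ moves upwards at unit speed, with $(x,\tau(x))$ identified with $(fx,0)$. It preserves $\mu=\nu\otimes\mathrm{Leb}/\nu(\tau)$.

Observables $u,v$ are bounded and measurable, as in [B, §5]. We also assume $|u(x,s)-u(y,s)|\le C|x-y|^\alpha$ when $x,y$ lie in the same branch. For $\Re z>0$ put

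$$\hat\xi(z)=\int_0^\infty e^{-zt}\big(\mu(u\cdot v\circ\Phi^t)-\mu(u)\mu(v)\big)\,dt .$$

The Main Theorem of [B] states that (H1)–(H3) imply that $\hat\xi$ extends meromorphically to $\Pi=\{\Re z\ge-\sigma\}$.

Since $\Pi$ is closed, this needs a convention. Call a function on a relatively open subset of $\Pi$ *regular* if it is continuous, and holomorphic off the boundary line. Call it *meromorphic* if it is locally a quotient of regular functions, with scalar denominator not identically zero. On $\Re z>-\sigma$ this is the usual notion. Continuation across the boundary line is discussed in §4.

### What is new

Put $p=1/\alpha$ and $q=1/(1-\alpha)$. Wiener's $p$-variation on an interval $I$ is

$$\operatorname{var}(h,I)=\sup_{x_0<\dots<x_m\text{ in }I}\Big(\sum_k|h(x_k)-h(x_{k-1})|^p\Big)^{1/p}.$$

We replace (H1) by a condition on the single function $\Gamma=e^{(\sigma+i)\tau}g$:

- **(S)** $\sum_\omega\operatorname{var}(\Gamma,\omega)<\infty$.

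**Theorem A.** *Under* (H2), (H3) *and* (S), *the function $\hat\xi$ extends meromorphically to $\Re z\ge-\sigma$.*

If $H_\omega$ is the $\alpha$-Hölder constant of $\Gamma$ on $\omega$, then $\operatorname{var}(\Gamma,\omega)\le H_\omega|\omega|^\alpha$. So (H1)–(H3) imply (S), and hence the full conclusion of [B], in each of the following cases.

1. $\sum_\omega|\omega|^\alpha<\infty$. This includes every map with finitely many branches. It also includes the Lorenz semiflows of [B, §3], whose branch lengths decay geometrically. Passing to an iterate, as is done there, preserves (S) by (2) below.
2. $H_\omega\le C(\sup_\omega g)^{1-\alpha}$ for all $\omega$.

The statement of [B] cannot be proved without some additional hypothesis, and the exponent in case 1 is optimal.

**Theorem B.** *Let $0<\alpha<\gamma<1$. There are $\sigma>0$, a semiflow as above with $\tau\equiv1$, and smooth $u,v$, such that* (H1)–(H3) *hold and $\sum_\omega|\omega|^\gamma<\infty$, but $\hat\xi$ has no meromorphic extension to $\Re z>-\sigma$.*

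The gap in [B] is in the estimate of $A_{2,\xi,h}$ in §4.3, where an integral over $f\omega$ is replaced by one over $\omega$ without the Jacobian $|f'|$. The omission is harmless if the Hölder constant of the weight on $\omega$, multiplied by $\sup_\omega|f'|$, is bounded. That situation falls under case 2.

### Earlier work and comparison

The only earlier argument I know for this statement is that of [B]. It uses Keller's space of generalised bounded variation [K], its compact embedding in $L^1$, and oscillation estimates of Keller and Saussol. It then needs a Lasota–Yorke estimate with four classes of branches and four error terms, and a theorem converting that estimate into a bound on the essential spectral radius.

Other function spaces have been used for related problems. The results of Butterley [B2] and Liverani [L] would require $e^{-z\tau}$ to be bounded, and those of Thomine [T] require $f'$ to be bounded. Smania [Sm] treats Lorenz maps and Jacobians of bounded $p$-variation by atomic decomposition in Besov spaces. Araújo and Melbourne [AM] prove exponential mixing for the Lorenz attractor, using a Markov structure and a non-integrability condition which are not assumed here.

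We work directly with $p$-variation. It is invariant under changes of variable, so unbounded derivatives and short images need no special treatment. The main estimate becomes one application of Hölder's inequality (Lemma 1). No compact embedding, distortion estimate or theorem on essential spectra is used. The proof also covers three points left implicit in [B]: the passage to iterates, holomorphy in $z$, and the regularity of the term containing $u$.

Several ingredients are classical. Finite-rank approximation by averaging over intervals is standard for $p=1$ [R, BK]. Keller [K] used $p$-variation as a hypothesis on $1/f'$. Formula (3) goes back to Pollicott [P], and §2.5 includes the usual proof of the analytic Fredholm theorem. The counterexample uses pairs of branches with cancelling oscillations, as in an example of Gouëzel [G].

## 2. Proof of Theorem A

### 2.1. The space

Extend functions on $\Omega$ by zero, and put

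$$\|h\|=\operatorname{var}(h,\mathbb R),\qquad \|h\|_I=\sup_I|h|+\operatorname{var}(h,I).$$

The following facts are immediate from the definition and Minkowski's inequality.

- **(V1)** $\|hk\|_I\le\|h\|_I\|k\|_I$, and $\|\cdot\|_I$ is invariant under homeomorphisms between intervals.
- **(V2)** $\sum_j\operatorname{var}(h,I_j)^p\le\operatorname{var}(h,I)^p$ for non-overlapping intervals $I_j\subset I$.
- **(V3)** $\sup|h|\le\|h\|$ and $\|h1_I\|\le2\|h\|_I$.

Let $V\subset L^\infty(\Omega)$ be the Banach space of functions with $\|h\|<\infty$, modulo those vanishing almost everywhere, with the quotient norm. We make estimates on representatives, and they pass to the quotient.

For a weight $w$ defined on the branches, put

$$L_wh(x)=\sum_{fy=x}w(y)h(y),\qquad [w]=\sum_\omega\|w\|_\omega .$$

If $I$ is a subinterval of a branch, (V1) and (V3) give

$$\|L_w(h1_I)\|\le2\|w\|_I\|h\|_I,\qquad\text{and hence}\qquad\|L_w\|\le4[w].\tag{1}$$

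The power $L_w^n$ is the operator of the same kind for $f^n$, with weight $w^{(n)}=\prod_{k<n}w\circ f^k$. On the branch $\bigcap_{k<n}f^{-k}\omega_k$ of $f^n$, this weight has norm at most $\prod_k\|w\|_{\omega_k}$ by (V1). Therefore

$$[w^{(n)}]\le[w]^n.\tag{2}$$

### 2.2. The main estimate

The next lemma uses no expansion, and applies equally to the iterates of $f$.

**Lemma 1.** *Let $[w]<\infty$ and $M=\sup_x\big(\sum_{fy=x}|w(y)|^q\big)^{1/q}$. For every $\varepsilon>0$ there is a bounded finite-rank operator $K:L^1\to V$ with $\|L_w-K\|_{V\to V}\le8M+\varepsilon$.*

*Proof.* Set $w$ equal to zero outside a large finite set of $N$ branches. By (1) this changes $L_w$ arbitrarily little, and it does not increase $M$.

Given $\delta>0$, cut these branches into finitely many intervals $I_j$ with $\operatorname{var}(w,I_j)\le\delta$. By (V2), it suffices to take the preimages of the intervals $[k\delta^p,(k+1)\delta^p)$ under the bounded monotone function $x\mapsto\operatorname{var}(w,\omega\cap(0,x])^p$. Put $c_j=\|w\|_{I_j}$. Discard the $I_j$ that are single points or have $c_j=0$.

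We have $c_j\le|w(y)|+2\delta$ for all $y\in I_j$, and each $x$ lies in at most $N$ of the sets $fI_j$. Hence

$$\Big(\sum_{j:\,x\in fI_j}c_j^q\Big)^{1/q}\le M+2N\delta=:M'\qquad\text{for all }x.$$

Let $m_j$ be the average of $h$ over $I_j$, and put $Kh=\sum_jm_jL_w1_{I_j}$. Then, almost everywhere,

$$(L_w-K)h=\phi:=\sum_j\phi_j,\qquad\phi_j=L_w\big((h-m_j)1_{I_j}\big).$$

The function $\phi_j$ vanishes outside $fI_j$, and $\|\phi_j\|\le4c_j\operatorname{var}(h,I_j)$ by (1). For any $x,x'$, Hölder's inequality gives

$$|\phi(x)-\phi(x')|^p\le(2M')^p\sum_jc_j^{-p}\,|\phi_j(x)-\phi_j(x')|^p .$$

Summing along an increasing sequence of points and using (V2), we obtain

$$\|\phi\|^p\le(8M')^p\sum_j\operatorname{var}(h,I_j)^p\le(8M')^p\|h\|^p .$$

Now take $\delta$ small. ∎

### 2.3. The weights

We need two weights:

$$g_z=e^{-z\tau}g,\qquad w_z(x)=g(x)\int_0^{\tau(x)}e^{-z(\tau(x)-s)}u(x,s)\,ds .$$

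We abbreviate $L_z=L_{g_z}$ and $L=L_g$.

**Lemma 2.** *For $z\in\Pi$, both $[g_z]$ and $[w_z]$ are finite. The operators $L_z$ and $L_{w_z}$ on $V$ are regular functions of $z\in\Pi$.*

*Proof.* By (H3) and (S), $[\Gamma]<\infty$. Put $G=|\Gamma|=e^{\sigma\tau}g$. Call $\varphi$ *$C$-tame* on $\omega$ if

$$|\varphi(x)|\le C,\qquad|\varphi(x)-\varphi(y)|\le C\big(|\tau(x)-\tau(y)|+|x-y|^\alpha\big)\qquad(x,y\in\omega).$$

We claim that then $\|G\varphi\|_\omega\le9C\|\Gamma\|_\omega$.

Let $x<y$ lie in $\omega$, and put $\delta=\operatorname{var}(\Gamma,[x,y])$ and $m=\min(1,|\tau(x)-\tau(y)|)$. By continuity there is $t\in[x,y]$ with $|\tau(x)-\tau(t)|=m$. Both $\Gamma$ and $G$ oscillate by at most $\delta$ on $[x,y]$, so

$$\tfrac12mG(x)\le G(x)\,|e^{i\tau(x)}-e^{i\tau(t)}|\le2\delta .$$

Since $|\varphi(x)-\varphi(y)|\le C(2m+|x-y|^\alpha)$, it follows that

$$|(G\varphi)(x)-(G\varphi)(y)|\le9C\delta+C\,|x-y|^\alpha\sup_\omega G .$$

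Minkowski's inequality and (V2) give the claim.

With $\zeta=z+\sigma$ we have

$$\frac{g_z}G=e^{-\zeta\tau},\qquad\frac{w_z}G=\int_0^{\tau}e^{-\zeta(\tau-s)}e^{-\sigma s}u(\cdot,s)\,ds .$$

For $\Re\zeta\ge0$, the function $t\mapsto e^{-\zeta t}$ is bounded by $1$ and $|\zeta|$-Lipschitz on $[0,\infty)$. As $e^{-\sigma s}$ is integrable, both quotients are $C(1+|\zeta|)$-tame, with $C$ independent of the branch. So the series defining $[g_z]$ and $[w_z]$ converge locally uniformly on $\Pi$.

On a single branch, $\tau$ is bounded by (H2). The coefficient of $\zeta^k$ in either quotient is therefore $(C_\omega^{k+1}/k!)$-tame there, for some $C_\omega$. By the claim and (1), each branch contributes an entire operator-valued function of $z$. The locally uniform sum of these contributions is regular. ∎

### 2.4. One iterate works for all $z$

**Lemma 3.** *There is $n\ge1$ such that, for every $z\in\Pi$, some bounded finite-rank operator $K$ on $V$ satisfies $\|L_z^n-K\|<1$. Moreover, $h_0\in V$.*

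*Proof.* Put $M_n=\sup_x\sum_{f^ny=x}g^{(n)}(y)$. The sum is $L^n1(x)$. It is lower semicontinuous, so its supremum equals its essential supremum, and it has integral $1$. Thus $1\le M_n\le\|L^n1\|$. The sequence $M_n$ is submultiplicative, so $R=\lim M_n^{1/n}\in[1,\infty)$ exists.

By (H2), $|g_z|\le\lambda g^{1/q}$ for all $z\in\Pi$. By (2), Lemma 1 applies to $f^n$, and gives a bounded finite-rank $K:L^1\to V$ with

$$\|L_z^n-K\|\le b_n:=9\lambda^nM_n^{1/q}.$$

Take $z=0$. Since $L$ does not increase $L^1$ norms, there is $C_n$ with

$$\|L^{k+n}1\|\le b_n\|L^k1\|+C_n\qquad(k\ge0).$$

If $b_n\ge1$, iteration gives $M_{kn}\le b_n^k(\|1\|+kC_n)$, and hence $R^n\le b_n$. If this held for all $n$, we would get $R\le\lambda R^{1/q}<R$. So $b_n<1$ for some $n$, which proves the first assertion.

For this $n$, the same recursion shows that $\sup_k\|L^k1\|<\infty$. The averages $h_N=\frac1N\sum_{k<N}L^k1$ are thus bounded in $V$, and $(\mathrm{Id}-L)h_N\to0$. Writing $L^n=A+K$ with $\|A\|<1$, we get

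$$h_N=(\mathrm{Id}-A)^{-1}Kh_N+o(1).$$

The first term on the right is bounded in a finite-dimensional space, so a subsequence of $h_N$ converges in $V$. Its limit is an invariant probability density, and therefore equals $h_0$. ∎

### 2.5. Conclusion

**The Laplace transform.** Let $\Re z>0$ and $\tau_k=\sum_{j<k}\tau\circ f^j$. By Poincaré recurrence, $\tau_k\to\infty$ $\nu$-almost everywhere. After exactly $k$ returns, $\Phi^t(x,s)=(f^kx,t')$ with $t=\tau_k(x)+t'-s$. Split the time integral according to the number of returns and change variables. This gives

$$\nu(\tau)\Big(\hat\xi(z)+\frac{\mu(u)\mu(v)}z\Big)=E(z)+\sum_{k\ge0}\int_\Omega v_z\,L_z^kL_{w_z}h_0\,dx,\tag{3}$$

where

$$v_z(x)=\int_0^{\tau(x)}e^{-zt}v(x,t)\,dt,$$

$$E(z)=\int_\Omega h_0(x)\iint_{0<s<t<\tau(x)}e^{-z(t-s)}u(x,s)v(x,t)\,ds\,dt\,dx .$$

Here $E$ accounts for no return, and the $k$th term of the series for $k+1$ returns. Identity (3) does not use (S).

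For $z\in\Pi$, both $|v_z|$ and the inner double integral in $E$ are bounded by $Ce^{\sigma\tau}\in L^1$, and $h_0$ is bounded. So $E$ and $z\mapsto v_z\in L^1$ are regular on $\Pi$. By Lemmas 2 and 3, so is $z\mapsto L_{w_z}h_0\in V$. It remains to continue $\sum_kL_z^k$. Fix $n$ as in Lemma 3.

**Convergence for $\Re z>0$.** Here $\|L_zh\|_{L^1}\le\int e^{-\tau\Re z}|h|<\|h\|_{L^1}$ for $h\ne0$. So for $|\eta|\le1$ the operator $\mathrm{Id}-\eta L_z^n$ is injective. By Lemma 3 it is an invertible operator plus one of finite rank, so it is invertible. Hence $L_z$ has spectral radius less than $1$ on $V$, and

$$\sum_{k\ge0}L_z^k=(\mathrm{Id}+L_z+\dots+L_z^{n-1})(\mathrm{Id}-L_z^n)^{-1}.$$

**Continuation.** Fix $z_0\in\Pi$ and take $K$ from Lemma 3 for $z_0$. Let $Y$ be its finite-dimensional range. On the intersection $W$ of $\Pi$ with a small disc about $z_0$, the operator $A_z=L_z^n-K$ has norm less than $1$. Then $T_z=K(\mathrm{Id}-A_z)^{-1}$ is regular, has range in $Y$, and satisfies

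$$\mathrm{Id}-L_z^n=(\mathrm{Id}-T_z)(\mathrm{Id}-A_z).$$

This operator is invertible exactly when $d(z)=\det\big((\mathrm{Id}-T_z)|_Y\big)\ne0$. In that case

$$(\mathrm{Id}-T_z)^{-1}=\mathrm{Id}+\big((\mathrm{Id}-T_z)|_Y\big)^{-1}T_z .$$

By Cramer's rule, $(\mathrm{Id}-L_z^n)^{-1}$ is a regular function on $W$ divided by $d$.

Finally, consider the set of points of $\Pi$ near which $\mathrm{Id}-L_z^n$ is nowhere invertible. It is open in $\Pi$, it is closed by the identity theorem for $d$, and it misses $\Re z>0$. So it is empty, and $d$ never vanishes identically. Thus (3) extends $\hat\xi$ meromorphically to $\Pi$. ∎

## 3. Proof of Theorem B

The idea is that (H1) allows many tiny branches to oscillate in phase, so that their sum is less regular than each of them.

**Parameters.** Put $\kappa=\alpha/(1-\alpha)$. Since $\gamma>\alpha$, we can choose $\beta$ with $\kappa(1-\gamma)<\beta<\alpha$. Take a large even integer $D\ge6$, and then $\sigma>0$, such that

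$$r:=1-4/D,\qquad\rho:=D^\beta/r<e^\sigma<D^\alpha .$$

For $k\ge1$ put

$$a_k=ck^{-2}D^{-\beta k},\qquad N_k=\lceil D^{(\kappa-\beta)k}\rceil\ge2,\qquad\ell_k=a_k/N_k,$$

where $c$ is fixed by $\sum a_k=1/D$. Then $c<1$, so $\ell_k\le\min(D^{-\kappa k},1/(2D))$.

For $k\ge0$ let $S_k(x)=\sin(2\pi D^kx)$. For $0<\theta\le1$, its $\theta$-Hölder constant is at most $2\pi D^{k\theta}$.

**The map.** Tile each of $(0,\frac1D)$ and $(\frac12-\frac1D,\frac12)$ by intervals, using $N_k$ intervals of length $\ell_k$ for every $k\ge1$. On such a tile $(b,b+\ell_k)$, let $f$ be the inverse of

$$\psi(x)=b+\ell_k\int_0^x\big(1\pm\tfrac12S_k\big).$$

The sign is $+$ in the first interval and $-$ in the second. On the mirror images of the tiles, put $f(1-y)=f(y)$. On the remaining $D-4$ intervals $(\frac jD,\frac{j+1}D)$, put $f(y)=Dy-j$. Every branch maps onto $\Omega$. Let $\tau\equiv1$.

**The hypotheses.** We have $g\le1/D$ and $\sup_\omega g\le\frac32|\omega|$, which give (H2) and (H3). On a tile of type $k$, or its mirror image, $g=\ell_k(1\pm\frac12S_k\circ f)$ and $|f'|\le2/\ell_k$. So the $\alpha$-Hölder constant of $g$ there is at most

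$$\pi\ell_k(2D^k/\ell_k)^\alpha\le2\pi\ell_k^{1-\alpha}D^{\alpha k}\le2\pi .$$

This gives (H1). Also $\sum_\omega|\omega|^\gamma<\infty$, because

$$\sum_kN_k\ell_k^\gamma=\sum_kN_k^{1-\gamma}a_k^\gamma\le2\sum_kD^{(\kappa(1-\gamma)-\beta)k}<\infty .$$

**The invariant measure.** The two signs cancel, so $L1=1$ and Lebesgue measure is invariant. We check uniqueness.

Write $|\cdot|_\beta$ for the $\beta$-Hölder constant. Summing over all inverse branches, $\sum_\psi|\psi'|_\beta\le4\pi\sum_k a_kD^{\beta k}<\infty$. So for real $h\in C^\beta[0,1]$,

$$\sup|Lh|\le\sup|h|,\qquad|Lh|_\beta\le D^{-\beta}|h|_\beta+C\sup|h| .$$

By Arzelà–Ascoli, a subsequence of the Cesàro averages of $L^kh$ converges uniformly to a continuous $\bar h=L\bar h$. Since $L$ averages with positive weights, the set where $\bar h$ is maximal is invariant under all inverse branches, and hence dense. Thus $\bar h\equiv\int h$.

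For any invariant probability density $h_*$, contraction in $L^1$ now gives $\|h_*-\int h\|_{L^1}\le\|h_*-h\|_{L^1}$. Letting $h\to h_*$ in $L^1$ shows that $h_*=1$.

**The correlations.** Each $S_k$ is odd under $y\mapsto1-y$, so the nonlinear branches cancel in pairs in $LS_k$. The linear branches are paired by $y\mapsto y+\frac12\pmod 1$, which changes the sign of $S_0$. Hence

$$LS_0=0,\qquad LS_k=rS_{k-1}\quad(k\ge1).$$

Choose a smooth $1$-periodic function $u_0$ with $u_0(y+\frac12)=-u_0(y)$ and $u_0=1$ on $[-\frac1D,\frac1D]$. In $Lu_0$ the linear branches cancel, and the others give

$$Lu_0=2\sum_ka_k\big((1+\tfrac12S_k)-(1-\tfrac12S_k)\big)=2\sum_{k\ge1}a_kS_k .$$

By orthogonality, $\int S_0\,Lu_0=0$ and

$$\int S_0\,L^{k+1}u_0=r^ka_k=ck^{-2}\rho^{-k}\qquad(k\ge1).$$

Let $\chi\ge0$ be a nonzero smooth function with compact support in $(0,1)$, and let $\hat\chi$ be its Laplace transform. Take $u(x,s)=u_0(x)\chi(s)$ and $v(x,s)=S_0(x)\chi(s)$. Then $\mu(v)=0$, and (3) becomes

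$$\hat\xi(z)=E(z)+ce^{-z}\hat\chi(z)\hat\chi(-z)\sum_{k\ge1}\frac{e^{-k(z+\log\rho)}}{k^2}.$$

The functions $E$ and $\hat\chi$ are entire, and $\hat\chi>0$ on $\mathbb R$. As $z$ decreases to $-\log\rho$ along the real axis, the series stays bounded while its derivative is unbounded. This is impossible for a function meromorphic at that point. Since $-\log\rho>-\sigma$, the theorem follows. ∎

## 4. Two remarks

**The boundary line.** If the hypotheses of Theorem A survive a small increase of $\sigma$, then $\hat\xi$ is meromorphic on an open neighbourhood of $\Pi$. This is so for the Lorenz semiflows, where $\sigma$ is subject to strict inequalities. It is also so whenever $\tau$ is bounded, in particular for finitely many branches, because $e^{(\varepsilon+i)\tau}$ is then uniformly tame.

In general the line cannot be crossed, which is why the convention in §1 is needed. Let $\{\tau=k\}$ be an interval of length $ck^{-2}e^{-\sigma k}$ for each $k\ge1$. Cut it into finitely many branches, each mapped affinely onto $\Omega$, short enough for (H2) to hold. Then (H1), (H3) and (S) hold as well. For $u=v=\chi(s)$, the function $E$ is entire and the series in (3) equals

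$$\hat\chi(z)\hat\chi(-z)\,\frac{P(z)}{1-P(z)},\qquad P(z)=c\sum_{k\ge1}k^{-2}e^{-k(z+\sigma)} .$$

As in §3, $P$ has no meromorphic extension to a full neighbourhood of $-\sigma$, so neither does $\hat\xi$.

**A narrower strip.** Suppose (H1)–(H3) hold and $\sum_\omega(\sup_\omega g)^\gamma<\infty$ for some $\gamma<1$. Then $\hat\xi$ still extends to $\Re z\ge-t\sigma$ for small $t>0$. Indeed, (H2) and (H3) hold for the pair $(t\alpha,t\sigma)$. On $\omega$, the function $e^{(t\sigma+i)\tau}g$ is bounded by $(\sup_\omega g)^{1-t\alpha}$ and is uniformly $\alpha$-Hölder. Its $t\alpha$-Hölder constant is therefore at most $C(\sup_\omega g)^{(1-t)(1-t\alpha)}$. This is summable for small $t$, so Theorem A applies to $(t\alpha,t\sigma)$.
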